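\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vev}[1]{\langle#1\rangle}
\newcommand{\CN}{{\cal N}}
\newcommand{\CB}{{\cal B}}
\newcommand{\CO}{{\cal O}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\Fo}{F^{\rm out}}
\newcommand{\Fi}{F^{\rm in}}

\begin{document}
\begin{center}
{\LARGE Resurgence and large order behavior\\[2mm]
of irregular conformal block}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm
\begin{abstract}
The irregular conformal block is the product of an elementary singular
factor and a formal power series, whose coefficients are polynomials in the
filling fractions of the $\beta$-deformed Penner model. We prove that this
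series is resurgent for every integer rank, every complex central charge and
all complex filling fractions. Its Borel transform can be singular only at
sums of instanton actions and of their duals. For $c\notin[1,25]$, and under a
non-resonance condition on that interval, we also find the complete large
order expansion of the coefficients, with the Stokes constants in closed
form. The proof interpolates from the filling fractions at which the block is
an integral with both screening charges.
\end{abstract}
\tableofcontents

\section{Introduction}

An irregular vector $|I^{(m)}\rangle$ of rank $m$ is a joint eigenvector of the
Virasoro generators $L_m,\dots,L_{2m}$ on which the higher generators vanish
\cite{G,GT}. Its inner product with a primary state is represented by the
$\beta$-deformed Penner model \cite{NR},
\be
\vev{\Delta|I^{(m)}}=\int\prod_a d\lambda_a\,\Delta(\lambda)^{2\beta}
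\exp\Big[-\frac{\sqrt\beta}{g}\sum_a\Big(-\alpha_\infty\log\lambda_a
+\sum_{k=1}^m\frac{c_k\lambda_a^k}{k}\Big)\Big].
\label{penner}
\ee
The central charge is $c=13-6\beta-6/\beta$. The eigenvalues split into $m$
groups, whose sizes $N_1,\dots,N_m$ are called filling fractions.

Choi and Rim \cite{CR} studied \eqref{penner} for small
$\eta_k=c_{k+1}c_{k-1}/c_k^2$. They showed that the singular part factorizes
into pieces $T^{(k)}$ and is fixed by flow equations. Their method leaves the
regular part, a power series, undetermined.

The formal theory has since been developed much further. Nagoya proved that
formal irregular vectors exist uniquely in every rank \cite{N1}. The matrix
model series has been identified to all orders with Virasoro blocks of rank
one \cite{N2} and of ranks $2$ and $3/2$ \cite{CHS}. In these blocks the $N_i$
are intermediate momenta. They take arbitrary complex values, and the series is
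defined by polynomial continuation from the integers, as for regular blocks
\cite{MMS}.

Less is known about the analytic nature of the series. For integer $N_i$ there
is an integral, whose Stokes phenomenon comes from jumps of steepest descent
contours \cite{GW,GT,GH,Ad}. This is the eigenvalue tunneling of matrix models
\cite{MSW,MSS}. For generic momenta, a Stokes transformation of rank one blocks
was obtained by confluence in \cite{LR}. For the genus expansion of refined
topological strings, two families of Borel singularities exchanged by
$\beta\to1/\beta$ were found in \cite{AMP}. We know of no earlier proof of such a
structure for the higher rank blocks that covers arbitrary central charge and
filling fractions.

In this paper we show that the exponents in the singular part also govern the
regular part. Theorem~\ref{main} states that the Borel transform of the regular
part continues along every path which avoids certain sums of instanton actions,
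for all complex $\beta\neq0$ and $N_i$. Theorem~\ref{large} gives the large order
behavior of its coefficients.

For generic $N_i$ there is no finite dimensional integral to work with. We use
instead the degenerate values $N_i=n_i-\tilde n_i/\beta$, where the block is a
Dotsenko--Fateev integral \cite{DF}. Continuation from these values is a familiar
idea in Liouville theory, and we make it quantitative. There are about $R^2$ such
values with $n_i,\tilde n_i<R$, while the Borel transform near the origin grows at
most like $\exp(C|N|^{5/3})$. Because $5/3<2$, a crude bound $C^{R^2}$ on the
integrals is enough to make the interpolation converge.

Section~\ref{block} defines the regular part, solves two examples and bounds the
growth in $N_i$. Section~\ref{borel} treats the Borel transform and
section~\ref{order} the large order behavior. Section~\ref{summary} contains a
summary and the questions left open. The integrals with both screening charges are
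constructed and estimated in appendix~\ref{app}.

\section{Irregular conformal block}\label{block}

\subsection{Loop equation and regular part}

For $m\ge2$, put $\lambda=(c_1/c_2)x$ in \eqref{penner}. The integrand takes the form
\be
\prod_a\Big[e^{-sV(x_a)}\prod_i(x_a-z_i)^{\gamma_i}\Big]\prod_{a<b}(x_a-x_b)^{2\beta}
\label{model}
\ee
with one puncture $z_1=0$ of exponent $\gamma_1=\sqrt\beta\,\alpha_\infty/g$, and
\[
s=\frac{\sqrt\beta\,c_0}{g\,\eta_1},\qquad
V(x)=x+\frac{x^2}2+\eta_2\frac{x^3}3+\eta_2^2\eta_3\frac{x^4}4+\cdots .
\]
More generally, let $V$ be any non-constant polynomial with simple critical points,
and allow finitely many punctures at non-critical points. This includes the models of
\cite{N2,CHS}. The punctures and the critical points are called \emph{sites}
$z_1,\dots,z_M$. We put $r_i=1$ at a puncture, and $r_i=2$, $\gamma_i=0$ at a critical
point. We assume throughout that the values $u_i=V(z_i)$ are distinct. The parameters
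$\eta_2,\eta_3,\dots$ need not be small.

Near $z_i$ write $x=\phi_i(w)$ with $V=u_i+w^{r_i}/r_i$. The \emph{local model} at the
site has weight $\prod_aw_a^{\gamma}e^{-w_a^r/r}\,\Delta(w)^{2\beta}$. Its loop equation for
the power sums $p_k=\sum_aw_a^k$, with $p_0=N$, reads
\be
\vev{p_{k+r}O}=\beta\sum_{j=0}^k\vev{p_jp_{k-j}O}
+\big(\gamma+(1-\beta)(k+1)\big)\vev{p_kO}
+\sum_{j\ge1}j\Big\langle p_{k+j}\frac{\partial O}{\partial p_j}\Big\rangle
\label{loop}
\ee
for $k\ge1-r$. With $\vev1=1$ it determines every moment as a polynomial in
$\beta,\gamma,N$. This defines the moments for complex $N$.

Define germs which vanish at the origin,
\[
K_{ij}(w,w')=\log\frac{\phi_i(w)-\phi_j(w')}{z_i-z_j}\quad(i\neq j),\qquad
K_{ii}(w,w')=\log\frac{\phi_i(w)-\phi_i(w')}{\phi_i'(0)(w-w')} .
\]
In the coordinates $w$, the measure \eqref{model} is a product of local models times
$e^W$, where
\be
W=\beta\sum_{i,j}\sum_{a\in i,\,b\in j}e_ae_bK_{ij}(w_a,w_b)
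+\sum_i\sum_{a\in i}e_a\Big[(1-\beta)K_{ii}(w_a,w_a)+\sum_j\gamma_jK_{ij}(w_a,0)\Big].
\label{W}
\ee
Here all the charges $e_a$ equal $1$. They are displayed for later use. The function $W$
is a series in the power sums $p^{(i)}_k=\sum_{a\in i}e_aw_a^k$. Replace $p_k^{(i)}$ by
$s^{-k/r_i}p_k^{(i)}$ and average over the local models. Odd Gaussian moments vanish, so
we obtain
\be
Z(s)=\vev{e^W}=\sum_{k\ge0}Z_k(N)\,s^{-k},\qquad Z_0=1,
\label{Z}
\ee
where $Z_k$ is a polynomial in $\beta$, $\gamma_i$ and $N_i$. This is the \emph{regular
part} of the block.

The whole expansion is $e^{-sE}s^{-d}\,\Pi\,\big(\prod_i\CN_i\big)Z(s)$, where $\CN_i$ is the
partition function of the local model and
\begin{gather}
E=\sum_iN_iu_i,\qquad d=\sum_id_i,\qquad
d_i=\frac{N_i\big(1+\gamma_i+\beta(N_i-1)\big)}{r_i},\label{sing}\\
\Pi=\prod_i\phi_i'(0)^{r_id_i}\prod_{i<j}(z_i-z_j)^{2\beta N_iN_j}
\prod_{i\ne j}(z_i-z_j)^{\gamma_jN_i}.\nonumber
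\end{gather}
For $m=3$, for instance, $u_2=-\frac12+\CO(\eta_2)$ and
$u_3=\frac1{6\eta_2^2}-\frac1{\eta_2}+\frac12+\CO(\eta_2)$, which reproduces the essential
singularity found in \cite{CR}. The factor $T^{(k)}$ of that paper is the case where $V$
has degree $k$ and only the farthest critical point is occupied.

\subsection{Solvable examples}\label{examples}

Take $V=x^r/r$ with a site of exponent $\gamma$ at $0$, and a puncture of exponent
$-\beta$ at $1$. This puncture is a degenerate field. Rescale $x$ so that it sits at
$z=s^{1/r}$, and integrate by parts with the vector field $x^{2-r}(z-x)^{-1}\partial_x$.
The integral $\chi(z)$ with $N_t$ eigenvalues in total then obeys
\[
\chi''+z\chi'+\beta N_t\chi=0\quad(r=2),\qquad
z\chi''+(z+\beta-\gamma)\chi'+\beta N_t\chi=0\quad(r=1).
\]
The two formal solutions correspond to the fillings $(N,0)$ and $(N,1)$. Their
coefficients $Z_k$ are
\[
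\begin{array}{c|cc}
 &(N,0)&(N,1)\\ \hline\\[-3mm]
r=2&\dfrac{(\beta N)_{2k}}{2^kk!}&(-1)^k\dfrac{(1-\beta-\beta N)_{2k}}{2^kk!}\\[4mm]
r=1&\dfrac{(\beta N)_k(1+\gamma+\beta N-\beta)_k}{k!}&
(-1)^k\dfrac{(1-\beta-\beta N)_k(-\gamma-\beta N)_k}{k!}
\end{array}
\]
By polynomiality these formulas hold for all complex $N$. Introduce
\be
\begin{aligned}
\Fo(N)&=\Gamma(\beta N)\times\begin{cases}\sqrt{2\pi}&(r=2)\\
\Gamma(1+\gamma+\beta N-\beta)&(r=1),\end{cases}\\
\Fi(N)&=\Gamma(1-\beta-\beta N)\times\begin{cases}\sqrt{2\pi}&(r=2)\\
\Gamma(-\gamma-\beta N)&(r=1).\end{cases}
\end{aligned}
\label{F}
\ee
Stirling's formula gives, for $k\to\infty$,
\be
Z_k(N,0)\simeq\frac{r^{k+\mu}\,\Gamma(k+\mu)}{\Fo(N)},\qquad
Z_k(N,1)\simeq(-1)^k\frac{r^{k+\mu'}\,\Gamma(k+\mu')}{\Fi(N)},
\label{exasym}
\ee
with $\mu=(1+\gamma+2\beta N-2\beta)/r-1+\beta$ and $\mu'=1-\beta-(1+\gamma+2\beta N)/r$.
These two examples will fix all the leading Stokes constants.

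\subsection{Growth in the filling fractions}

From now on $C$ denotes large constants and $\kappa$ small positive ones. They may change
from line to line, and they are uniform for $(\beta,\gamma)$ in compact sets with
$\beta\ne0$.

\begin{lemma}\label{growth}
If $k\ge1$, $0\le j\le k$ and all $|N_i|\le k^{3/5}$, then $|Z_j(N)|\le C^kk^j$.
\end{lemma}

\begin{proof}
Let $P=\lceil k^{3/5}\rceil$. At $(\beta,\gamma,N)=(\frac12,0,P)$ all coefficients of
\eqref{loop} are non-negative, and up to a constant factor they dominate the coefficients
at the given parameters. By induction, a moment of degree $q$ is at most $C^q$ times its
value at that point. There the local models are the real symmetric Gaussian ensemble and
the real Wishart ensemble of size $P$.

Let $W^\sharp$ be the series $W$ with $N_i$ replaced by $P$ and all coefficients by their
absolute values. Put $\xi_a=|w_a|^{r/2}$. Since the $K_{ij}$ vanish at the origin,
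$W^\sharp(|w|)\le CP\|\xi\|_1$ when $\|\xi\|_\infty\le\kappa$. Hence $e^{W^\sharp}\le C^k$ when
\[
\|\xi\|_*=\max\big(\|\xi\|_\infty,\;P\|\xi\|_1/k\big)\le\kappa .
\]
The part of $e^{W^\sharp}$ which contributes to $s^{-j}$ is homogeneous of degree $2j$ in
$\xi$, so it is at most $C^k\|\xi\|_*^{2j}$.

Up to constant factors, the $\xi_a$ are singular values of Gaussian matrices. The standard
bounds on the operator and Frobenius norms give
\[
\vev{\|\xi\|_\infty^{2k}}\le C^k(P+k)^k,\qquad \vev{\|\xi\|_2^{2k}}\le C^k(P^2+k)^k .
\]
Now $\|\xi\|_1^2\le MP\|\xi\|_2^2$ and $P^3(P^2+k)/k^2\le Ck$. Therefore
$\vev{\|\xi\|_*^{2k}}\le(Ck)^k$, and H\"older's inequality gives the claim.
\end{proof}

Taking $k$ of the order of $\max(j,|N|^{5/3},1)$, we find that the Borel transform
\be
B(\zeta)=\sum_{k\ge0}Z_k(N)\frac{\zeta^k}{k!}\qquad\text{satisfies}\qquad
|B(\zeta)|\le C\exp\big(C|N|^{5/3}\big)\quad\text{for }|\zeta|\le\kappa ,
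\label{disc}
\ee
where $\kappa$ is independent of $N$.

\section{Singular structure of the Borel transform}\label{borel}

A \emph{connection} $\ell$ from $z_i$ to $z_j$ is a path with no site in its interior which
$V$ maps bijectively onto the segment $[u_i,u_j]$. There are finitely many connections. Each
has two \emph{actions}, $\omega_\ell=u_j-u_i$ and the dual action $-\omega_\ell/\beta$.

Fix a set of sites, called \emph{occupied}, and put $N_i=0$ at the others. Let $\Sigma_L$
consist of $0$ and of all sums of actions whose moduli add up to at most $L$, such that at
least one term belongs to a connection starting at an occupied site. This is a finite set.

\begin{theorem}\label{main}
Let $\beta\ne0$, the exponents $\gamma_i$ and the occupied $N_i$ be arbitrary complex numbers,
and let $L>0$. Then $B(\zeta)$ continues analytically along every path of length less than $L$
which starts at $0$ and afterwards avoids $\Sigma_L$. The continuation is locally holomorphic
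in $(\beta,\gamma,N)$.
\end{theorem}

Thus $B$ is endlessly continuable, which is the definition of resurgence of $Z(s)$
\cite{MS}. We first treat the degenerate filling fractions, with bounds, and then interpolate.

\subsection{Degenerate filling fractions}\label{nodes}

A \emph{node} $\nu$ places $n_i$ variables of the first kind, with charge $1$, and $\tilde n_i$
variables of the second kind, with charge $-1/\beta$, at each site. Its filling fractions are
\[
N_i=n_i-\tilde n_i/\beta .
\]
We write $E_\nu,d_\nu$ for the values of \eqref{sing}. Let $R\ge2$ be any integer bounding the
total number of variables. Constants do not depend on $\nu$ or $R$ unless we say so. A direction
is \emph{regular} if it is not the argument of any $u_j-u_i$. The following is proved in the
appendix.

\begin{proposition}\label{prop}
For each node and each pair of regular directions $\varphi,\tilde\varphi$ there is an integral
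$I_\nu(s)$, defined where $\re(se^{i\varphi})>0$ and $\re(-se^{i\tilde\varphi}/\beta)>0$. It
continues analytically when $\varphi,\tilde\varphi$ vary through regular directions, and
$(1-\beta)^RI_\nu$ is holomorphic in $(\beta,\gamma)$. Moreover:
\begin{enumerate}
\item[(i)] On closed subsectors, for $|s|\ge R^2$ and every $\epsilon>0$,
\[
\big|(1-\beta)^Re^{sE_\nu}I_\nu(s)\big|\le C_\epsilon^{R^2}R^{-\re d_\nu}e^{\epsilon|s|}.
\]
\item[(ii)] For fixed $\nu$, the function $s^{d_\nu}e^{sE_\nu}I_\nu$ has the Gevrey-1 asymptotic
expansion $\Pi\,(\prod_i\CN_i)Z(s)$. The function $f=(1-\beta)^RR^{-d_\nu}\Pi\prod_i\CN_i$ is
holomorphic in $(\beta,\gamma)$. On a small ball $U$ around any given point,
\[
|f|\le C^{R^2},\qquad\int_U\big|\log|f|\big|\le CR^2 .
\]
\item[(iii)] When $\varphi$ or $\tilde\varphi$ crosses a non-regular direction, $I_\nu$ equals the
new $I_\nu$ plus at most $C^R$ terms $c_{\nu\nu'}I_{\nu'}$ with $|c_{\nu\nu'}|\le C^{R^2}$. The node
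$\nu'$ arises by moving variables of the corresponding kind along chains of connections with that
direction.
\end{enumerate}
\end{proposition}

Exchanging the two kinds of variables leaves the integrand \eqref{Omega} unchanged. By (ii) and
polynomiality this gives the duality
\be
Z_k(\beta,\gamma,N)=(-\beta)^kZ_k(1/\beta,-\gamma/\beta,-\beta N).
\label{dual}
\ee

\begin{lemma}\label{cont}
Fix $(\beta_0,\gamma_0)$ and a path as in Theorem~\ref{main}. There is a ball $U$ around
$(\beta_0,\gamma_0)$ such that, for parameters in $U$ and every node supported on the occupied
sites, $fB$ continues along the path. It is bounded by $C^{R^2}$ on discs of a fixed radius
centered on the path.
\end{lemma}

\begin{proof}
We first take $\beta=\beta_0$. A \emph{chamber} is a maximal interval of angles $\theta$ for which
$\varphi=\theta$ and $\tilde\varphi=\theta+\arg(-\beta_0)$ are both regular. We also use the word for
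the corresponding sector in the $\zeta$-plane. For each chamber, and each node $\nu'$ with the same
total numbers of variables as $\nu$, put
\[
G_{\nu'}(s)=(1-\beta)^R(s/R)^{d_\nu}e^{sE_{\nu'}}I_{\nu'}(s).
\]
It is defined on the union of the half planes $|\arg s+\theta|<\pi/2$, a sector of opening greater
than $\pi$. Since $d_\nu=\CO(R^2)$ and $|s/R^2|^{CR^2}\le C_\epsilon^{R^2}e^{\epsilon|s|}$, part (i) gives
\be
|G_{\nu'}(s)|\le C_\epsilon^{R^2}R^{|d_\nu-d_{\nu'}|}e^{\epsilon|s|}.
\label{Gbound}
\ee
Define
\[
\CB G(\zeta)=\frac1{2\pi i}\int e^{\zeta s}G(s)\frac{ds}s
\]
along two rays on which $e^{\zeta s}$ decays, joined by an arc of $|s|=R^2$. This is holomorphic in the
chamber. It is bounded by $C^{R^2}$ on compact subsets whenever $d_\nu-d_{\nu'}=\CO(R)$. By (ii) and
Watson's theorem \cite{MS}, $\CB G_\nu=fB$ for small $\zeta$. Near $\zeta=0$ the required bound follows
from \eqref{disc}.

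\emph{Crossing a wall.} Rotate so that the wall between two chambers is the positive axis, and let the
path cross it downwards at $\zeta_1$. Mark the upper and lower chambers by $\pm$. By (iii), applied to
both kinds of variables if necessary,
\be
G^+_{\nu'}=\sum c\,e^{-\omega s}G^-_{\nu''},\qquad\omega=E_{\nu''}-E_{\nu'}\ge0 .
\label{jump}
\ee
Only the term $\nu''=\nu'$ has $\omega=0$. Every other $\omega$ is a sum of actions on the positive axis,
one of which starts at a site occupied in $\nu'$. The number of moved variables is $\CO(\omega)$, so
$d_{\nu''}-d_{\nu'}=\CO(\omega R)$.

Suppose that no $\omega$ equals $\zeta_1$, and choose $0<\vartheta\ll\alpha\ll1$. The bound
\eqref{Gbound} holds for $G^+$ when $-\frac\pi2-\alpha\le\arg s\le\frac\pi2-\vartheta$, and for $G^-$ when
$-\frac\pi2+\vartheta\le\arg s\le\frac\pi2+\alpha$. For $\vartheta<\arg\zeta<\alpha$ we compute $\CB G^+$ on the
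rays $\arg s=-\frac\pi2-\alpha$ and $\arg s=\frac\pi2-\vartheta$, and split the contour at $s=R^2$.

The lower half is holomorphic near $\zeta_1$. In the upper half we insert \eqref{jump}. We turn the ray
to $\arg s=\frac\pi2+\alpha$ in the terms with $\omega<\zeta_1$, and to $\arg s=0$ in those with
$\omega>\zeta_1$. Every term is now holomorphic in a fixed disc around $\zeta_1$. The sum is bounded by
$C^{R^2}$, because for large $\omega$ and $R$ the factor $e^{-\omega s}$ with $s\ge R^2$ compensates
$R^{\CO(\omega R)}$.

For $\zeta$ in this disc with $\arg\zeta<-\vartheta$, turn the lower ray to $-\frac\pi2+\vartheta$ and insert
\eqref{jump} there too. In the terms with $\omega>\zeta_1$ the lower ray can be turned further to
$\arg s=0$, and the two halves cancel. Hence, just below the wall, the continuation is
\be
\CB G^+_{\nu'}(\zeta)=\sum_{\omega<\zeta_1}c\;\CB G^-_{\nu''}(\zeta-\omega).
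\label{cross}
\ee
An upward crossing is treated in the same way.

\emph{Induction on $L$.} Let $d_\nu-d_{\nu'}=\CO(R)$. Consider a polygon in general position which starts at
a point $\zeta_0$ of a chamber and has $|\zeta_0|+\text{length}<L$. Suppose it avoids the set $\Sigma_L$
formed with the sites occupied in $\nu'$. We claim that $\CB G_{\nu'}$ continues along it with a bound
$C^{R^2}$.

The polygon crosses finitely many walls, and we follow the term $\omega=0$ of \eqref{cross} from chamber to
chamber. Each other term has to be continued along the rest of the polygon shifted by $-\omega$. This
shifted polygon satisfies the hypotheses for $\nu''$ with $L$ replaced by $L-|\omega|$. Since $|\omega|$ is at
least the smallest modulus of an action, the induction ends after a number of steps independent of $R$.
Taking $\nu'=\nu$ and approximating the path by a polygon proves the lemma at $\beta_0$.

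The argument uses finitely many pairs $(\varphi,\tilde\varphi)$, rays and discs, all independent of $R$. Keep
them fixed and vary the parameters. Each $\omega$ changes by a relative amount $\CO(|\beta-\beta_0|)$, and the
inequalities which ensure convergence are strict. The same bounds therefore hold on a small ball $U$.
\end{proof}

\subsection{Interpolation to complex filling fractions}

\begin{proof}[Proof of Theorem~\ref{main}]
Approximate the path by a polynomial arc $\pi:[0,1]\to\mathbb C$ with $\pi(0)=0$ and $\pi'\ne0$. Let $\psi$ map
the unit disc conformally onto a thin rectangle around $[0,1]$, with $\psi(0)=0$. Put $\Phi=\pi\circ\psi$ and
\[
B(\Phi(w))=\sum_{k\ge0}h_k(N)\,w^k .
\]
Each $h_k$ is a polynomial in $\beta,\gamma,N$. It suffices to prove that $\log|h_k|\le o(k)$, locally uniformly
in all parameters. We have two bounds.

First, $\Phi$ is bounded and $h_k=\sum_{j\le k}(Z_j/j!)\,[w^k]\Phi^j$. Lemma~\ref{growth} gives
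\be
|h_k(N)|\le C_0^k\qquad\text{for }|N_i|\le k^{3/5}.
\label{b1}
\ee
Second, Lemma~\ref{cont} and Cauchy's inequality give $|fh_k|\le C^{R^2}$ at a node, for all $k$. At a fixed
node $\log|h_k|$ is plurisubharmonic in $(\beta,\gamma)$, so it is at most its mean over a small ball. By the
integral bound in (ii), after shrinking $U$,
\be
|h_k|\le C^{R^2}\qquad\text{at all nodes}.
\label{b2}
\ee

Let $N$ stay in a compact set. For each occupied site let $\Lambda_i$ be Lagrange interpolation in $N_i$ at the
$q^2$ points $n-\tilde n/\beta$ with $0\le n,\tilde n<q$. These points are distinct for almost every $\beta$, and we
may take $R=2Mq$. In each Lagrange basis polynomial the numerator is at most $(Cq)^{q^2-1}$. The denominator is at
least $q^{q^2-1}e^{-\Theta(\beta)}$, where
\[
\Theta(\beta)=\sum_{\substack{|a|,|b|<q\\(a,b)\ne(0,0)}}\log^+\frac q{|a-b/\beta|}.
\]
The integral of one term over a small disc in $\beta$ is at most $C+C\log\big(q/\max(|a|,|b|)\big)$. Hence
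$\int\Theta\le Cq^2$.

Write $1-\Lambda_1\Lambda_2\cdots=\sum_i\Lambda_1\cdots\Lambda_{i-1}(1-\Lambda_i)$. We estimate $1-\Lambda_i$ by Hermite's
remainder formula \cite{W} on the circle $|N_i|=k^{3/5}$. For $Cq<k^{3/5}$, the bounds \eqref{b1} and \eqref{b2} give
\[
|h_k(N)|\le C^{q^2}e^{M\Theta(\beta)}\Big[1+C_0^k\big(Cq\,k^{-3/5}\big)^{q^2}\Big].
\]
Choose $q=\lceil(Kk/\log k)^{1/2}\rceil$ with $K=10\log C_0$. For large $k$ we have $Cq\le k^{1/2}$, so the second term
in the bracket is at most $C_0^kk^{-q^2/10}\le1$. Thus
\[
\log|h_k(N)|\le Cq^2+M\Theta(\beta)
\]
for almost every $\beta$. The left side is subharmonic in $\beta$. Averaging over a small disc gives
$\log|h_k(N)|\le Ck/\log k$ for every $\beta$ near $\beta_0$, which is the required estimate.
\end{proof}

\section{Large order behavior}\label{order}

\subsection{Stokes constants}

Let $\ell$ be a connection from $z_i$ to $z_j$. Let $N^\ell$ be obtained from $N$ by $N_i\to N_i-1$ and
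$N_j\to N_j+1$. Put
\[
k_h=1+\gamma_h+2\beta(N_h-\delta_{hi}),\qquad
\mu_\ell=\frac{k_i}{r_i}-\frac{k_j}{r_j}=d(N)-d(N^\ell).
\]
Parametrize $\ell$ by $v=(V-u_i)/\omega_\ell\in(0,1)$. For any branch continuous along $\ell$, define $a_i,a_j$ by
\[
\prod_h(x-z_h)^{k_h-1}\,\frac{dx}{dv}\simeq
\begin{cases}a_i\,(r_iv)^{k_i/r_i-1}&(v\to0)\\
a_j\,\big(r_j(1-v)\big)^{k_j/r_j-1}&(v\to1).\end{cases}
\]
The ratio $a_j/a_i$ does not depend on the branch. With the functions \eqref{F} of the two sites, set
\be
S_\ell=\frac{\pi}{\sin\pi\beta}\;\frac{a_j}{a_i}\;\frac1{\Fo_i(N_i)\,\Fi_j(N_j)} .
\label{S}
\ee
Let $A$ be the least $|\omega_\ell|$ among the connections which start at an occupied site. Those which attain it
are called shortest.

\begin{theorem}\label{large}
Let $0<|\beta|<1$, and let the $\gamma_i$ and the occupied $N_i$ be arbitrary complex numbers. For every $J\ge1$, as
$k\to\infty$,
\be
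Z_k(N)=\sum_{\ell\ \rm shortest}S_\ell\sum_{n<J}Z_n(N^\ell)\,
\frac{\Gamma(k+\mu_\ell-n)}{\omega_\ell^{\,k-n}}
+\CO\big(A^{-k}k!\,k^{\mu_*-J-1}\big),
\label{lo}
\ee
where $\mu_*=\max\re\mu_\ell$. For $|\beta|>1$ the expansion is the image of \eqref{lo} under the duality
\eqref{dual}. For $|\beta|=1$ it is the sum of \eqref{lo} and its image, provided that no shortest action coincides with
the dual action of a shortest connection.
\end{theorem}

\begin{proof}
Let $0<|\beta|<1$. For $L$ slightly above $A$, the non-zero points of $\Sigma_L$ are the shortest $\omega_\ell$. Let
$\omega$ be one of them, and assume for now that no $\mu_\ell$ is an integer. We shall show that
\be
B(\zeta)-\sum_{\ell:\ \omega_\ell=\omega}S_\ell\sum_{n\ge0}Z_n(N^\ell)\,\omega^n\,\Gamma(\mu_\ell-n)
\Big(1-\frac\zeta\omega\Big)^{n-\mu_\ell}
\label{local}
\ee
is holomorphic at $\omega$. The sum runs over shortest connections, and the series converge near $\omega$ by
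\eqref{disc}.

\emph{Nodes.} The local integrals $\CN_i$ are not identically zero by Proposition~\ref{prop}(ii). So for almost every
real $(\beta,\gamma)$ with $0<\beta<1$, none of them vanishes and $\beta$ is irrational. Fix such parameters and a node
with $n_i\ge1$ at the occupied sites.

In the wall crossing of Lemma~\ref{cont}, the only terms which are not holomorphic at $\omega$ are those in which one
variable of the first kind moves along a connection with $\omega_\ell=\omega$. Each gives an integral
$\int^\infty e^{(\zeta-\omega)s}G_{\nu''}\,ds/s$, where $G_{\nu''}$ is a constant times $s^{\mu_\ell}$ times the Borel sum of
$Z(s;N^\ell)$. Up to a holomorphic function, this integral is found term by term from
$\int_0^\infty e^{-(\omega-\zeta)s}s^{\mu-n-1}ds=\Gamma(\mu-n)(\omega-\zeta)^{n-\mu}$. Hence \eqref{local} is holomorphic at
$\omega$ for some constants $S_\ell$, which we now identify.

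By step [4] of the appendix, the moving variable leaves one of the contours at $z_i$, follows $\ell$, and ends on an
outermost contour at $z_j$. Use $\omega s$ as the large parameter, and at both ends use the local coordinates defined by
$v$. Divide the leading asymptotics of such a term by that of $I_\nu$. The factors of $\Pi$ which do not involve the
moving variable cancel. The others combine with the exponential and the powers of $s$ to give
$(a_j/a_i)(\omega s)^{\mu_\ell}e^{-\omega s}$. There remain a ratio of local integrals at $z_i$, a ratio at $z_j$, and
phases. The phases record only the position of the moving contour among the other contours of each site. Summing over
the contour from which the variable came, we get
\[
S_\ell=\frac{a_j}{a_i}\,P(n_i,\tilde n_i)\,Q(n_j,\tilde n_j).
\]
Apart from $\beta$, the factor $P$ depends only on the data $r_i,\gamma_i,n_i,\tilde n_i$ of the first site, and $Q$ only
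on the data of the second. Neither depends otherwise on the model.

Apply this to the examples of section~\ref{examples}, where $a_j/a_i=r^{\mu_\ell}$ and $\omega_\ell=\pm1/r$. Write
$P_*=P(1,0)$ and $Q_*=Q(0,0)$ for the degenerate puncture. Comparison with \eqref{exasym} gives
\[
P(n,\tilde n)\,Q_*=\frac1{\Fo(N)},\qquad P_*\,Q(n,\tilde n)=\frac1{\Fi(N)} .
\]
In the first relation take $r=1$, $(n,\tilde n)=(1,0)$ and let $\gamma\to-\beta$. This gives
$P_*Q_*=1/\big(\Gamma(\beta)\Gamma(1-\beta)\big)$. Then $PQ=(PQ_*)(P_*Q)/(P_*Q_*)$ yields \eqref{S}.

\emph{General parameters.} By Theorem~\ref{main}, the function \eqref{local} continues around a small circle centered
at $\omega$. It is holomorphic inside if and only if it is single valued on the circle and its integrals against
$(\zeta-\omega)^n$ vanish for all $n\ge0$. These conditions are holomorphic equations in $(\beta,\gamma,N)$. For irrational
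$\beta>0$ the numbers $n-\tilde n/\beta$ are dense in $\mathbb R$. So the equations hold for real $N$, and hence for complex
$N$. They hold for almost every real $(\beta,\gamma)$ with $0<\beta<1$, and hence on the whole connected set where
$0<|\beta|<1$ and $\mu_\ell\notin\mathbb Z$.

Thus $B$ is holomorphic in a slit disc of radius greater than $A$, with the singularities \eqref{local}. Darboux's method
and the expansion $\Gamma(\mu)(1-y)^{-\mu}=\sum_k\Gamma(k+\mu)y^k/k!$ give \eqref{lo}, locally uniformly in the parameters. If
some $\mu_\ell$ is an integer, apply the maximum principle to the remainder on a small circle in $N$. The small loss in the
power of $k$ is recovered by taking one more term.

The case $|\beta|>1$ follows from \eqref{dual}. For $|\beta|=1$, the stated condition keeps the dual actions away from the
segment $[0,\omega]$. The same equations are then holomorphic near that value of $\beta$, and they hold there by continuation
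from $|\beta|<1$. The singularities at the dual actions are obtained from $|\beta|>1$ by duality, and Darboux's method adds
the two contributions.
\end{proof}

\subsection{Inner product $\vev{\Delta|I^{(m)}}$}

For $m=2$ we have $V=x+x^2/2$, with $N_1$ eigenvalues at the puncture and $N_2$ at $x=-1$. There are two connections, with
$\omega_\ell=\pm\frac12$ and $a_j/a_i=2^{\mu_\ell}$. For $0<|\beta|<1$, the leading term of each contribution gives
\be
\begin{split}
Z_k\simeq\frac{\sqrt{\pi/2}}{\sin\pi\beta}\bigg[&
\frac{2^{k+\mu}\,\Gamma(k+\mu)}{\Gamma(\beta N_2)\Gamma(1-\beta-\beta N_1)\Gamma(-\gamma-\beta N_1)}\\
&+\frac{(-1)^k\,2^{k+\mu'}\,\Gamma(k+\mu')}
{\Gamma(\beta N_1)\Gamma(1+\gamma+\beta N_1-\beta)\Gamma(1-\beta-\beta N_2)}\bigg],
\end{split}
\label{rank2}
\ee
where
\[
\mu=\beta(N_2-2N_1-1)-\gamma-\tfrac12,\qquad\mu'=\beta(2N_1-N_2-2)+\gamma+\tfrac12 .
\]
Setting $N_1=0$ gives the growth of the regular part of $T^{(2)}$. As a check, for $N_1=0$ and $N_2=1$ a Gaussian integral
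gives $Z_k=(-\gamma)_{2k}/(2^kk!)$, which agrees with \eqref{rank2} for every $\gamma$.

For any $m$, suppose that the shortest connection is unique up to reversal and that $|\beta|\neq1$. Then the radius of
convergence of $B$ is exactly
\[
A\,\min(1,1/|\beta|),
\]
unless the leading Stokes constants all vanish. By \eqref{S} this happens only on explicit hyperplanes in the space of
filling fractions and exponents. Away from them, the regular part of the block has zero radius of convergence.

\section{Summary and Discussion}\label{summary}

We have shown that the regular part of the irregular conformal block is resurgent for every integer rank, central charge and
set of filling fractions. The critical values $u_i$, which make up the essential singularity studied in \cite{CR}, also
locate the possible singularities of the Borel transform. At the nearest ones the block reappears with one unit of filling
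fraction moved, multiplied by the constant \eqref{S}.

The dual actions $-\omega_\ell/\beta$ cannot be seen in the matrix integral itself. Their Stokes constants contain the factor
$1/\Gamma(-N_i)$, which vanishes at non-negative integer $N_i$. This is one reason why both screening charges enter the proof.
The two families of singularities agree with the picture of \cite{AMP}, which concerns a different expansion.

Some questions remain open. The interpolation does not give an exponential bound as $\zeta\to\infty$, so we do not claim Borel
summability at generic filling fractions. At $c=1$ and $c=25$ the two families of actions collide. Theorem~\ref{main} holds
there, but Theorem~\ref{large} does not apply. We have also excluded coincident values $u_i$, and we have not treated general
half-integer ranks.

\appendix
\section{Integrals with both screening charges}\label{app}

In this appendix we prove Proposition~\ref{prop}. With $e_a=1$ for the first kind and $e_a=-1/\beta$ for the second, the
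integrand is
\be
\Omega=\prod_a\Big[e^{-se_aV(x_a)}\prod_i(x_a-z_i)^{\gamma_ie_a}\,dx_a\Big]\prod_{a<b}(x_a-x_b)^{2\beta e_ae_b}.
\label{Omega}
\ee
Both charges satisfy
\be
1-\beta e_a^2=(1-\beta)e_a .
\label{charge}
\ee
Using \eqref{charge} for the Jacobian factors, one finds that \eqref{W} and \eqref{sing} remain valid, with
$N_i=\sum_{a\in i}e_a$.

Contours of the same kind will be disjoint. For general $\beta$, contours of different kinds have to cross, and $\Omega$ has a
double pole there. This difficulty is well known; see \cite{Su} for a treatment in the regular case.

\medskip\noindent{\bf Step [1]: Remove the double poles.}

Let $x,y$ be variables of the first and second kind. As a function of them, the density of $\Omega$ is $H/(x-y)^2$ with
$H\propto e^{g(x)-g(y)/\beta}$, for one and the same function $g$. Therefore
\[
D=\frac{\partial_x+\beta\partial_y}{1-\beta}\qquad\text{satisfies}\qquad D(x-y)=1,\qquad DH\big|_{x=y}=0 .
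\]
The last property survives multiplication of $H$ by functions of the power sums.

Let $X=\chi\,(x-y)D$, where $\chi(x,y)$ is a smooth cutoff equal to $1$ near $x=y$. Take the supports so thin that, near the
product of contours, no variable belongs to two active pairs. With ${\cal L}_X=d\iota_X+\iota_Xd$, define
\[
\Omega^{\rm reg}=\prod_{\rm pairs}(1+{\cal L}_X)\,\Omega .
\]
At each point the active operators involve disjoint pairs of variables, so they commute. Where $\chi=1$, the operator
$1+{\cal L}_X$ replaces $H/(x-y)^2$ by the holomorphic function $DH/(x-y)$. Hence $\Omega^{\rm reg}$ is a smooth closed form.
Its pole at $\beta=1$ has order at most $R$.

We define the integral of $\Omega$ to be that of $\Omega^{\rm reg}$. It is unchanged by deformations which avoid the punctures
and keep contours of the same kind disjoint. At infinity, all separations and cutoff radii used below decrease at most like a
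power, while the weight decays exponentially. So there are no boundary terms.

Suppose $X$ is changed by a field $Y$ which is holomorphic and $\CO((x-y)^2)$ near the diagonal. Then $\Omega^{\rm reg}$ changes
by the differential of a smooth form, since $\iota_Y$ cancels the double pole. This has two consequences.
\begin{itemize}
\item The integral depends neither on the cutoffs nor on the coordinate, because $(x-y)D$ is coordinate invariant up to
$\CO((x-y)^2)$.
\item For $\Xi=\sum_av(x_a)\partial_a$ with $v$ holomorphic, $[\Xi,(x-y)D]=\CO((x-y)^2)$. So ${\cal L}_\Xi$ commutes with the
regularization up to exact smooth forms, and integration by parts with $\Xi$ is valid.
\end{itemize}
In a local model, take $v=w^{k+1}$ and use \eqref{charge}. The result is exactly the loop equation \eqref{loop} for
$p_k=\sum_ae_aw_a^k$, with $p_0=n-\tilde n/\beta$.

\medskip\noindent{\bf Step [2]: Choose the contours and prove (i).}

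For a regular direction $\varphi$, the rays $u_i+e^{i\varphi}\mathbb R_+$ are disjoint. The points at a small distance $\rho$ from
the $i$-th ray form a hairpin. Lift it by $V$ to a curve passing next to $z_i$. At a puncture the lift winds around $z_i$. At a
critical point it runs alongside the steepest descent line, and we take all lifts on the same side.

The $a$-th variable of the first kind at a site runs over the lift with
\[
\rho=\epsilon(R+a)/R^2 .
\]
Variables of the second kind use $\tilde\varphi$ in the same way. The resulting integral is $I_\nu$. By step [1] it is independent
of small $\epsilon$, and it continues analytically when the directions vary through regular ones. We take cutoffs of radius
$\delta=\kappa R^{-2}(1+|x|)^{-C}$. Below, constants may depend on $\epsilon$, except where they multiply $\epsilon|s|$.

For a variable at site $i$ put $t_a=1+R|V(x_a)-u_i|$. Put $\sigma_{ab}=R^{-1/r_i}$ if $a$ and $b$ are both at site $i$, and
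$\sigma_{ab}=1$ otherwise. Then
\[
|x_a-x_b|\le C\sigma_{ab}\,t_at_b .
\]
For lower bounds we divide $|V(x_a)-V(x_b)|$ by the maximum of $|V'|$ on the segment $[x_a,x_b]$. For variables at the same site
this maximum is at most $C\sigma_{ab}^{r_i-1}(t_at_b)^C$, and in general it is at most $C(t_at_b)^C$. There are three cases.
\begin{itemize}
\item Same kind and same site. The hairpins are $\epsilon|a-b|/R^2$ apart, so
\[
|x_a-x_b|\ge\kappa\,\sigma_{ab}\,\frac{|a-b|}R\,(t_at_b)^{-C}.
\]
\item Same kind and different sites. The hairpins are a fixed distance apart, so $|x_a-x_b|\ge\kappa(t_at_b)^{-C}$.
\item Different kinds. Fix $x_a$, and order the hairpins of the other kind at a given site by their distance from $V(x_a)$. The
$k$-th is at distance at least $\epsilon(k-1)/2R^2$. Hence the first inequality holds with $k-1$ in place of $|a-b|$. If the
sites differ, the missing power of $R$ is absorbed when $t_at_b\ge\kappa R$. Otherwise both variables are near their own sites and
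$|x_a-x_b|\ge\kappa$.
\end{itemize}
In the same way, the distance of $x_a$ from a puncture is $R^{-1}$ for its own site and $1$ for another site, up to factors
$(Ct_a^C)^{\pm1}$.

The $\CO(R)$ pairs with $k=1$ are controlled by the cutoff. We bound the derivatives in ${\cal L}_X$ by Cauchy's inequality on
discs of radius of order $\delta$. These pairs and derivatives together cost $R^{\CO(R)}\prod_at_a^C$. On the discs, every other
factor changes by a bounded ratio, and the total exponent changes by at most $\epsilon|s|$. The arguments of all differences are
bounded independently of $R$, since the curves are piecewise algebraic of bounded degree.

Use $\prod_{k\le R}(k/R)\ge e^{-R}$ for each variable. The powers of $\sigma_{ab}$ and of the distances to the punctures combine
into $R^{-\re d_\nu}$, up to $R^{\CO(R)}$. So $(1-\beta)^R\Omega^{\rm reg}$ is bounded by
\[
C^{R^2}R^{-\re d_\nu}e^{\epsilon|s|}\prod_at_a^{CR}\,\big|e^{-se_aV(x_a)}\big|\,|dx_a| .
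\]
On a closed subsector we have
\[
\re\big[se_a(V-u_i)\big]\ge\kappa|s||V-u_i|-C\epsilon|s|/R .
\]
For $|s|\ge R^2$ we also have $t_a^{CR}\le C^R\exp(\frac\kappa2|s||V-u_i|)$. Integrating and renaming $\epsilon$ proves (i).

\medskip\noindent{\bf Step [3]: Expand at large $s$ and prove (ii).}

Fix $\nu$ and take $\rho$ and $\delta$ of order $1/|s|$. The region where some variable is at a fixed distance from its site is
exponentially small. In the remaining region use the coordinates $w_a$ and expand $e^W$. The Taylor remainder at order $s^{-k}$
is at most $(C\sum_a|w_a|^{r})^k$, with constants now depending on $\nu$. It integrates to at most $C^kk!|s|^{-k}$ times a fixed
power of $|s|$. The same bound covers the error made in extending the Taylor terms to the complete local contours.

By step [1] these terms satisfy \eqref{loop}. They therefore equal $\prod_i\CN_i$ times the polynomial moments. This proves the
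Gevrey-1 expansion.

It remains to estimate $f$. Clearly $|\log|\Pi||\le CR^2$, and a change of branch costs no more. For one site put
$f_i=(1-\beta)^RR^{-d_i}\CN_i$. By rotating the contours, $f_i$ is entire in $(\log\beta,\gamma_i)$. Apply (i) to $V=x^r/r$ at
$s=R^2$, where $I_\nu=\CN_is^{-d_i}$. This gives $|f_i|\le C^{R^2}$ on compact sets.

For a lower bound we need only one point. At $\beta=-1$ the two charges coincide, and all $n'=n+\tilde n$ contours can be taken
nested and disjoint. For a single screening charge on nested contours, and real $\beta,\gamma$,
\[
|\CN_i|=\prod_{j=1}^{n'}\left|\frac{\Gamma(1-\beta)}{\Gamma(1-j\beta)}\right|\times
\begin{cases}\sqrt{2\pi}&(r=2)\\ 2\pi/|\Gamma(-\gamma-(j-1)\beta)|&(r=1).\end{cases}
\]
To see this, collapse the contours onto the real axis for $\beta>0$ and $\gamma>-1$, as in \cite{Fe}. The phases add up to
$\prod_j\sin(\pi j\beta)/\sin\pi\beta$, times $\prod_j2\sin\pi(\gamma+(j-1)\beta)$ if $r=1$. They multiply the ordered Mehta or
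Laguerre--Selberg integral \cite{FW}, which is $\prod_j\Gamma(j\beta)/\Gamma(\beta)$ times $\sqrt{2\pi}$ or
$\Gamma(1+\gamma+(j-1)\beta)$ for each $j$. The reflection formula and analytic continuation give the result. At $\beta=-1$, with
$\gamma=-\frac12$ if $r=1$, Stirling's formula now gives $|f_i|\ge C^{-R^2}$.

The functions $R^{-2}\log|f_i|$ are thus subharmonic, locally uniformly bounded above, and bounded below at one point. A sequence
of subharmonic functions on a connected domain which is locally uniformly bounded above either tends locally uniformly to
$-\infty$ or has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{H}. So our family is bounded in $L^1_{\rm loc}$.
This proves (ii).

\medskip\noindent{\bf Step [4]: Move the contours and prove (iii).}

This is the usual Picard--Lefschetz argument \cite{GW}. Let $\varphi$ cross a non-regular direction $\varphi_*$, from
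$\varphi_{\rm old}$ to $\varphi_{\rm new}$, both close to $\varphi_*$. The contours of the second kind stay fixed. By step [1]
they do not obstruct the deformation.

Call a lift of $u_j-e^{i\varphi_{\rm new}}\mathbb R_+$ which ends at $z_j$ a \emph{backward ray}. Turn the far ends of the old
contours to the direction $\varphi_{\rm new}$. Then push them by the lift of the flow $V\to V+Te^{i\varphi_{\rm new}}$, slowed down
near the sites. The contours stay disjoint. Wherever a contour crosses a backward ray of $z_j$, it is caught and leaves a hairpin
of the new direction at $z_j$. Crossings farther from $z_j$ leave the outer hairpins. The rest of the contour goes to infinity, and
its contribution vanishes as $T\to\infty$.

An old contour at site $i$ crosses a backward ray of its own site once. It can cross one of another site $j$ only if $u_j-u_i$ has
direction $\varphi_*$, and then at most twice. In that case, letting both directions tend to $\varphi_*$ turns the path from $z_i$
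through the crossing point to $z_j$ into a chain of connections.

So $I_\nu$ is a sum of at most $(2M)^R$ terms, one for each choice of a crossing for every variable. In each term the contours are
disjoint parallel copies of the new ones. They can be slid into standard position, passing over critical points where necessary,
since the integrand is regular there. After relabeling, the term is $I_{\nu'}$ times a sign and a branch factor. The argument of
each difference has changed by a bounded amount, so this factor is at most $C^{R^2}$.

The term in which every variable stays at its own site is the new $I_\nu$, with the branch obtained by continuation. The argument
for $\tilde\varphi$ is identical. This proves (iii).

\begin{thebibliography}{99}
\bibitem{G} D.~Gaiotto, \emph{Asymptotically free $N=2$ theories and irregular conformal blocks}, arXiv:0908.0307.
\bibitem{GT} D.~Gaiotto and J.~Teschner, \emph{Irregular singularities in Liouville theory}, JHEP 12 (2012) 050, arXiv:1203.1052.
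\bibitem{NR} T.~Nishinaka and C.~Rim, \emph{Matrix models for irregular conformal blocks and Argyres-Douglas theories}, arXiv:1207.4480.
\bibitem{CR} S.-K.~Choi and C.~Rim, \emph{Parametric dependence of irregular conformal block}, JHEP 04 (2014) 106, arXiv:1312.5535.
\bibitem{N1} H.~Nagoya, \emph{Existence and uniqueness of irregular vectors of integer and half-integer ranks for the Virasoro algebra}, arXiv:2605.28002.
\bibitem{N2} H.~Nagoya, \emph{A combinatorial formula and a Hilbert scheme realization of a rank-one Virasoro irregular conformal block}, arXiv:2610.39786.
\bibitem{CHS} Z.~Cheng, B.~Haghighat and R.~Senghaas, \emph{Refined Argyres--Douglas free energies from geometry, matrix models and irregular blocks}, arXiv:2612.36402.
\bibitem{MMS} A.~Mironov, A.~Morozov and Sh.~Shakirov, \emph{Conformal blocks as Dotsenko-Fateev integral discriminants}, arXiv:1001.0563.
\bibitem{GW} D.~Gaiotto and E.~Witten, \emph{Knot invariants from four-dimensional gauge theory}, arXiv:1106.4789.
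\bibitem{GH} X.~Gu and B.~Haghighat, \emph{Liouville conformal blocks and Stokes phenomena}, arXiv:2301.07957.
\bibitem{Ad} S.~Adachi, \emph{Asymptotic analysis of the confluent Dotsenko-Fateev system}, arXiv:2610.16970.
\bibitem{MSW} M.~Mari\~no, R.~Schiappa and M.~Weiss, \emph{Multi-instantons and multi-cuts}, arXiv:0809.2619.
\bibitem{MSS} M.~Mari\~no, R.~Schiappa and M.~Schwick, \emph{New instantons for matrix models}, arXiv:2210.13479.
\bibitem{LR} J.~Lenells and J.~Roussillon, \emph{Confluent conformal blocks of the second kind}, arXiv:2004.09278.
\bibitem{AMP} S.~Alexandrov, M.~Mari\~no and B.~Pioline, \emph{Resurgence of refined topological strings and dual partition functions}, arXiv:2311.17638.
\bibitem{DF} Vl.~S.~Dotsenko and V.~A.~Fateev, Nucl. Phys. B240 (1984) 312; B251 (1985) 691.
\bibitem{MS} C.~Mitschi and D.~Sauzin, \emph{Divergent Series, Summability and Resurgence I}; M.~Loday-Richaud, \emph{Divergent Series, Summability and Resurgence II}, Springer, 2016.
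\bibitem{W} J.~L.~Walsh, \emph{Interpolation and Approximation by Rational Functions in the Complex Domain}, AMS, 1935.
\bibitem{Su} E.~Sussman, \emph{The regularization of Dotsenko--Fateev integrals}, arXiv:2308.12900.
\bibitem{Fe} G.~Felder, \emph{BRST approach to minimal models}, Nucl. Phys. B317 (1989) 215.
\bibitem{FW} P.~J.~Forrester and S.~O.~Warnaar, \emph{The importance of the Selberg integral}, Bull. Amer. Math. Soc. 45 (2008) 489.
\bibitem{H} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\end{thebibliography}
\end{document}
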